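\documentclass[a4paper,american]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Exact anomalous transport exponents in Charney-Hasegawa-Mima flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anomalous transport of passive tracers is proved for a family of smooth exact solutions of the Charney-Hasegawa-Mima equation. The solutions are traveling waves in a tilted periodic box, indexed by an integer $k\ge3$. For tracers outside a set of islands of arbitrarily small area, every moment of the arc length is determined up to constant factors at all large times. Transport is multifractal, and for $k\ge5$ it is superdiffusive with exponent $\mu=2-2/(k-2)$. For $k\le10$ the trapping times in jets have exponent $\gamma=3-2/k$. The wave $k=10$ has exactly the values $\mu=1.75$ and $\gamma=2.8$ known from simulations. The other waves show that the equation imposes no universal exponent. For $5\le k\le10$ the proposed law $\gamma=\mu+1$ is replaced by $\gamma=\mu+1+(2-\mu)^2/(3-\mu)$.
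\end{abstract}

\maketitle

\section{Introduction}

Particles carried by drift waves in a plasma, or by geostrophic flows, often spread faster than a random walk. The Charney-Hasegawa-Mima (CHM) equation models both situations, and anomalous transport was observed in its numerical solutions by Annibaldi et al.\ \cite{Annibaldi}. Leoncini, Agullo, Benkadda and Zaslavsky \cite{LABZ} then followed tracers in three CHM fields up to times $10^4$. They found that the variance of the arc length grows like $t^\mu$ with $\mu$ around $1.75$, with weak signs of multifractality. In two of the fields, the time $\tau$ during which neighboring tracers stay together in a ``jet'' had a density $\tau^{-\gamma}$ with $\gamma\approx2.8$. A comparison with point vortex flows \cite{LZ} suggested that $\mu$ is universal and that $\gamma=\mu+1$. These are fits over a finite time. To our knowledge, a power law with $1<\mu<2$ has not been proved for any smooth solution of the equation.

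More is known when the velocity field is prescribed. Superdiffusion has been proved for Brownian particles in self-similar random flows \cite{ABK}. For steady flows on a torus, the reduction to a circle rotation with singular return times goes back to Kochergin and Arnold \cite{Kochergin,Arnold}. Zaks and Straube \cite{ZS} and Zaks and Nepomnyashchy \cite{ZN} showed numerically that such singularities produce anomalous transport. The latter authors estimated the growth of the variance and of higher moments from simplified models, and pointed out that sufficiently degenerate stagnation points give superdiffusion. Their flows are driven by an external force or by solid obstacles. On the rigorous side, Fr\k{a}czek and Kim \cite{FK} obtained the deviation exponent $(k-2)/k$, almost everywhere and in $L^1$, for time integrals in flows with a saddle of multiplicity $k$. Kanigowski \cite{Kanigowski} computed the polynomial rate of orbit growth in Kochergin flows, and Lorenzo-Laguno \cite{Lorenzo} proved a limit law for nondegenerate saddles. The trapping mechanism used below is the one identified in these works.

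The purpose of this paper is to prove anomalous transport in the unforced CHM equation itself, and to compute the observables of Ref.~\cite{LABZ} exactly. The main difficulty is that the field cannot be chosen freely. It must solve the equation and also have a highly degenerate stagnation point that the tracers can reach. We obtain such fields from an explicit equilibrium of $2k-2$ point vortices. We then prove matching upper and lower bounds on the distribution of the arc length, which give all its moments (Theorem~\ref{thm:moments}), and bounds on the distribution of trapping times, which match for $k\le10$ (Theorem~\ref{thm:jets}). The solutions are special and not turbulent. They show what the equation allows, and we do not claim that they explain the simulations.

The paper is organized as follows. In Sec.~\ref{sec:basic} the fields are constructed and the passage of a tracer through one cell is estimated. Section~\ref{sec:transport} deals with the arc length and Sec.~\ref{sec:jets} with jets. We conclude in Sec.~\ref{sec:conclusion}.

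\section{Basic definitions}\label{sec:basic}

\subsection{The Charney-Hasegawa-Mima equation}

With $[A,B]=A_xB_y-A_yB_x$, the equation is
\begin{equation}
\partial_t\Omega+[\Omega,\Phi]=0,\qquad \Omega=\Phi-\lambda\Delta\Phi+gx,\label{CHM}
\end{equation}
where $\lambda>0$ and $g\neq0$. The potential $\Phi$ is periodic in a square box of side $L$. We allow the sides of the box to make an angle $\theta$ with the axes, $|\theta|<\pi/4$. The tilt is called \emph{badly approximable} if
\begin{equation}
\operatorname{dist}(m\tan\theta,\mathbb Z)\ge c/m\qquad\text{for some $c>0$ and all integers }m\ge1.\label{BA}
\end{equation}
Every quadratic irrational slope has this property, so the tilt can be arbitrarily small. Boxes with $\theta=0$ are treated in Sec.~\ref{sec:aligned}.

We look for waves $\Phi=\Phi_0(x,y-gt)$ and put $\Psi=\Phi_0+gx$. In the frame of the wave $\Omega=\Psi-\lambda\Delta\Psi$, and the left side of Eq.~(\ref{CHM}) equals $[\Omega,\Psi]$. The equation therefore reduces, for every $\lambda$, to the steady Euler equation
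\begin{equation}
[\Delta\Psi,\Psi]=0.\label{Euler}
\end{equation}

\subsection{Advection equation}

A tracer moves with velocity $v=(\Phi_y,-\Phi_x)$. In the frame of the wave its velocity is the steady field $u=(\Psi_y,-\Psi_x)$.

Rotate the axes by a right angle into $(X,Y)$, so that $gx=|g|Y$, and write $z=X+iY$. Equation~(\ref{Euler}) is invariant under separate rescalings of length and amplitude. We may thus take $|g|=1$ and give the box any convenient side $\Lambda$. Then $\Psi-Y$ has the period lattice $\Lambda e^{i\theta}(\mathbb Z+i\mathbb Z)$, and
\[
u=(\Psi_Y,-\Psi_X),\qquad v=u-(1,0).
\]
Where $\Psi$ is harmonic, $w=u_X-iu_Y=2i\partial_z\Psi$ is holomorphic, and locally $w=dW/dz$ with $W=\varphi+i\Psi$. Trajectories and stagnation points will always be those of $u$. The central cell is the period square centered at $0$. The cells are arranged in strips bounded by the lines
\[
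\Sigma_j=\{\operatorname{Re}(ze^{-i\theta})=(j-\tfrac12)\Lambda\},\qquad j\in\mathbb Z .
\]

Throughout, $k\ge3$ is an integer and
\[
n=k-1,\qquad a=1-2/k .
\]
The letters $c,C$ denote positive constants that may change from line to line, and $A\asymp B$ means $cB\le A\le CB$.

\subsection{Field settings}

\subsubsection{Point vortex field}

Take $2n$ point vortices in the plane, $\Psi=Y+\sum_l\Gamma_l\ln|z-z_l|$, with real strengths and $\sum_l\Gamma_l=0$. In the variable $\zeta=-iz$,
\[
w=1+\sum_l\frac{\Gamma_l}{\zeta-\zeta_l}.
\]
The vortices are at rest when the forces
\begin{equation}
F_l=\Gamma_l\Big(1+\sum_{m\ne l}\frac{\Gamma_m}{\zeta_l-\zeta_m}\Big)=\tfrac12\operatorname{Res}_{\zeta_l}w^2\label{force}
\end{equation}
vanish (see \cite{Aref} for this classical problem). Note that $\sum_lF_l=0$ identically.

Let $M=2n+1$ and $\zeta=\cot\vartheta$, and consider
\begin{equation}
w_0=\frac{M\sin\vartheta}{\sin M\vartheta}=\frac{(\zeta^2+1)^n}{Q_0(\zeta)},\qquad Q_0=\frac{(\zeta+i)^M-(\zeta-i)^M}{2iM}.\label{w0}
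\end{equation}
The polynomial $Q_0$ is monic of degree $2n$. The poles and residues of $w_0$ are
\begin{equation}
\zeta_l=\cot\vartheta_l,\qquad \Gamma_l=\frac{(-1)^{l+1}}{\sin\vartheta_l},\qquad \vartheta_l=\frac{\pi l}{M},\qquad l=1,\dots,2n,\label{config}
\end{equation}
and $\sum_l\Gamma_l=0$ because $w_0$ is even. Moreover $w_0^2=dG/d\zeta$ for the rational function
\[
G=M\cot M\vartheta=iM\,\frac{(\zeta+i)^M+(\zeta-i)^M}{(\zeta+i)^M-(\zeta-i)^M}.
\]
Hence $w_0^2$ has no residues, and (\ref{config}) is an equilibrium. Up to M\"obius maps, $G$ is the Blaschke product of degree $M$ with a single critical point in the disc. A link between Blaschke products and equilibria of charges appears in \cite{SW}.

The field $w_0$ has zeros of order $n$ at $z=\pm1$. We single out $z_*=-1$, which is $\zeta=i$. On the real axis
\[
w_0=\frac{2M(X^2-1)^n}{(X+1)^M-(X-1)^M},
\]
so the half-line $X<-1$ is a trajectory that tends to $z_*$. The next lemma will allow us to keep the degenerate zero under perturbation.

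\begin{lemma}\label{lem:rank}
At the configuration (\ref{config}), the map
\[
\Theta:(\zeta_l,\Gamma_l)\mapsto\big(F_1,\dots,F_{2n-1},\,w(i),w'(i),\dots,w^{(n-1)}(i)\big),
\]
defined for complex $\zeta_l$ and real $\Gamma_l$ of zero sum, has a surjective differential. Primes denote $d/d\zeta$.
\end{lemma}

\begin{proof}
The real dimensions are $6n-1$ and $6n-2$, so it suffices to show that the kernel has dimension at most one. Let $(\tilde\zeta_l,\tilde\Gamma_l)$ be in the kernel. The corresponding variation $\tilde w$ of $w$ determines it, since $\Gamma_l\ne0$.

\emph{Step 1: the numbers $\chi_l=\operatorname{Im}\tilde\zeta_l$ are all equal.} Take the imaginary part of the linearization of $F_l=0$, multiply by $\chi_l$ and sum over $l$. This gives
\[
0=B:=\sum_{l<m}\frac{\Gamma_l\Gamma_m(\chi_l-\chi_m)^2}{(\zeta_l-\zeta_m)^2}
=\sum_{l<m}(-1)^{l+m}\frac{\sin\vartheta_l\sin\vartheta_m}{\sin^2(\vartheta_l-\vartheta_m)}(\chi_l-\chi_m)^2 .
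\]
Put $\nu_l=\chi_l\sin\vartheta_l$ and $\nu_0=0$, and extend by $\nu_{l+M}=-\nu_l$. On such antiperiodic sequences define the symmetric operator
\[
(\mathcal A\nu)_l=\sum_{j=1}^{M-1}\frac{(-1)^j\nu_{l+j}}{\sin^2\vartheta_j},
\]
which is of the type studied in \cite{CP}. Its eigenvectors are $e^{ip\vartheta_l}$, with $p$ odd and $-M<p\le M$. With $2r=M-p$, the eigenvalues are $\omega_p=\sum_j\cos(2r\vartheta_j)/\sin^2\vartheta_j$. Parseval's identity for $\sum_{m<r}e^{2im\vartheta_j}$ gives $\sum_{j=1}^{M-1}\sin^2(r\vartheta_j)/\sin^2\vartheta_j=r(M-r)$. Therefore
\[
\omega_p=\omega_1+(p^2-1)/2 .
\]
Expanding the square in $B$, and using that $\sin\vartheta_l$ is an eigenvector with eigenvalue $\omega_1$, we find
\[
B=\sum_{l=0}^{M-1}\nu_l\,\big((\omega_1-\mathcal A)\nu\big)_l .
\]
This form is negative semidefinite, with null space spanned by $\cos\vartheta_l$ and $\sin\vartheta_l$. Since $\nu_0=0$, the sequence $\nu_l$ is a multiple of $\sin\vartheta_l$, as claimed.

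\emph{Step 2: $\tilde w$ is a combination of a translation and a dilation.} By Step 1, $\tilde w=\tilde w_1-i\chi w_0'$, where $\tilde w_1$ comes from a real variation that preserves $F_l=0$ to first order. The function $\tilde w_1$ vanishes to order at least $n-1$ at $i$, and by reality also at $-i$.

Write $w=R/Q$ with $R,Q$ monic of degree $2n$. The variation of $R$ associated with $\tilde w_1$ is real, has degree at most $2n-1$, and is divisible by $(\zeta^2+1)^{n-1}$. The real translation $w_0'$ and the dilation $\zeta w_0'$ preserve equilibrium, and they vary $R$ by $2n\zeta(\zeta^2+1)^{n-1}$ and $-2n(\zeta^2+1)^{n-1}$. Subtracting a real combination of them from $\tilde w_1$ leaves a variation $\tilde w_2$ that does not change $R$. It vanishes to order $n$ at $\pm i$.

By Eq.~(\ref{force}), $2w_0\tilde w_2$ has no residues, and it is $O(\zeta^{-2})$ at infinity. It thus has a primitive $\tilde G=P/Q_0^2$ with $\deg P<4n$. Both $\tilde G'$ and $G'$ vanish to order $2n$ at $\pm i$, and $G(\pm i)=\pm iM$. We can therefore choose $c_0,c_1$ so that $\tilde G-c_0-c_1G$ vanishes to order $M$ at both points. After multiplication by $Q_0^2$ this is a polynomial of degree at most $4n+1$ with $4n+2$ zeros, so it is zero. At infinity $\tilde G\to0$ and $G\sim\zeta$. Hence $c_0=c_1=0$ and $\tilde w_2=0$.

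We have shown that $\tilde w=(c_2+c_3\zeta)w_0'$ with $c_2$ complex and $c_3$ real. This vanishes to order $n$ at $i$ only if $c_2=-ic_3$, which leaves one real parameter.
\end{proof}

\subsubsection{Smooth field}

We now place the configuration in a large box and replace each vortex by a smooth one of radius about $\rho$. Smoothing of point vortices is a known procedure \cite{SVS,CLW}. We give the argument in full because the degenerate zero has to survive it. The discs $|z-z_l|<7\rho/4$ and their periodic images are called cores.

\begin{proposition}\label{prop:field}
For all sufficiently small $\rho>0$ and $\eta=1/\Lambda>0$, Eq.~(\ref{Euler}) has a $C^\infty$ solution with $\Psi-Y$ periodic and the following properties.

(a) $\Psi$ is harmonic on a neighborhood of the complement of the cores, and no trajectory that meets a line $\Sigma_j$ enters a core.

(b) Outside the cores, $w$ has finitely many zeros per cell. All have order at most $k-1$, and $z_*$ is a zero of order $k-1$.

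(c) All lines $\Sigma_j$ are crossed transversally in the direction of increasing $j$, and one trajectory starting on $\Sigma_0$ tends to $z_*$.

(d) The integral of $|v|$ over a cell is at most $C\Lambda$, with $C$ independent of $\rho$ and $\Lambda$.

For fixed $\rho$ and $\eta$ the solution can be chosen to depend continuously on $\theta$ near any given tilt.
\end{proposition}

\begin{proof}
\emph{The profile.} Let $f$ be smooth and nonincreasing, positive on $(-\infty,0)$ and zero on $[0,\infty)$. For $b>0$ solve $(rV')'=rf(V)$ with $V(0)=-b$, $V'(0)=0$. The solution is increasing and crosses zero, after which $rV'$ is a constant $m(b)>0$. Put $f_1(V)=\int_V^0f$, so that $f_1(V)\le bf(V)$ along the solution. Multiplying the equation by $rV'$ and integrating gives
\[
\tfrac12m^2=2\int_0^\infty rf_1(V)\,dr\le2bm .
\]
Thus $0<m(b)\le4b$, and $m'(b)\ne0$ for some $b$.

Fix this $b$ and rescale $r$, $V$ and $f$. We obtain a radial solution $V_*$ of $\Delta V_*=f(V_*)$ in the plane, with $V_*=\ln|\xi|$ for $|\xi|\ge1$ and $V_*'>0$ for $r>0$. Because $m'(b)\neq 0$, every nonzero regular radial solution of $\Delta U=f'(V_*)U$ grows logarithmically.

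\emph{The ansatz.} The periodic Green function is $\mathcal G(z)=\ln|z|+H(\eta z)$, where $H$ is even and is smooth away from the nonzero points of the unit lattice. Let $\mathbb D$ be the closed disc $|\xi|\le2$. For $V_l\in C(\mathbb D)$ close to $V_*$, the function $f(V_l)$ is supported in $|\xi|\le3/2$. Set
\begin{equation}
\Psi(z)=Y+\sum_l\frac{\Gamma_l}{2\pi}\int_{\mathbb D}\mathcal G(z-z_l-\rho\xi)f(V_l(\xi))\,d^2\xi,\label{ansatz}
\end{equation}
with the constraints
\begin{equation}
\int f(V_l)\,d^2\xi=2\pi,\qquad\int\xi f(V_l)\,d^2\xi=0.\label{constraints}
\end{equation}
The total circulation is zero, so $\Delta\Psi=\Gamma_l\rho^{-2}f(V_l)$ in the disc $z_l+\rho\mathbb D$, and $\Delta\Psi=0$ outside these discs.

Let $E_l$ be $\Psi$ with the logarithmic part of its $l$th term removed. We first solve Eq.~(\ref{constraints}) together with
\begin{equation}
V_l(\xi)=\frac1{2\pi}\int\ln|\xi-\xi'|f(V_l(\xi'))\,d^2\xi'+\frac{E_l(z_l+\rho\xi)-E_l(z_l)}{\Gamma_l}+\kappa_l+\mathbf b_l\cdot\xi\label{core}
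\end{equation}
for $(V_l,\kappa_l,\mathbf b_l)\in C(\mathbb D)\times\mathbb R\times\mathbb R^2$. This system is smooth in the unknowns and in $(z_l,\Gamma_l,\rho,\eta,\theta)$, including at $\rho=0$ and $\eta=0$. At $\rho=0$ it decouples and is solved by $(V_*,0,0)$.

The linearization there is Fredholm of index zero. Let $(U,\kappa,\mathbf b)$ be in its kernel, and extend $U$ to the plane by the linearized Eq.~(\ref{core}). Then $\Delta U=f'(V_*)U$, and the linearized constraints give $U=\kappa+\mathbf b\cdot\xi+O(|\xi|^{-2})$ at infinity. Consider the angular modes $U_j(r)$.
\begin{itemize}
\item Mode $0$ has no logarithmic growth. So it vanishes, and $\kappa=0$.
\item Mode $1$ is a multiple of $V_*'$, which equals $1/r$ for $r\ge1$. There is no $1/r$ term in $U$, so it vanishes, and $\mathbf b=0$.
\item For $j\ge2$ write $U_j=V_*'\chi$. Then $(rV_*'^2\chi')'=(j^2-1)V_*'^2\chi/r$. We have $U_j=O(r^j)$ at $0$ and $U_j=O(r^{-j})$ at infinity, so multiplying by $\chi$ and integrating gives $\chi=0$.
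\end{itemize}
The linearization is thus invertible. The implicit function theorem gives solutions $V_l$ that depend smoothly on the parameters, and they are smooth in $\xi$ by elliptic regularity.

\emph{Equilibrium and degeneracy.} Multiply the gradient of Eq.~(\ref{core}) by $f(V_l)$ and integrate. The left side gives zero, since $f(V_l)\nabla V_l=-\nabla f_1(V_l)$. The logarithmic term gives zero by antisymmetry. Hence $\mathbf b_l=0$ whenever
\[
F_l:=\frac{\Gamma_l}{2\pi}\int 2i(\partial_zE_l)(z_l+\rho\xi)\,f(V_l(\xi))\,d^2\xi
\]
vanishes. At $\rho=\eta=0$ this is the force (\ref{force}). The identity $\sum_lF_l=0$ still holds, because $\nabla\mathcal G$ is odd and $\sum_l\Gamma_l=0$. Also $w$ is holomorphic near $z_*$.

The map $\Theta$ of Lemma~\ref{lem:rank} therefore extends smoothly to small $(\rho,\eta)$. By that lemma and the implicit function theorem, $\Theta=0$ has a solution $(z_l,\Gamma_l)$ that is smooth in $(\rho,\eta,\theta)$ and tends to (\ref{config}) as $\rho,\eta\to0$. For it all $\mathbf b_l$ vanish, so $\Psi=\Gamma_lV_l+\mathrm{const}$ in $z_l+\rho\mathbb D$. Thus $\Delta\Psi$ is a function of $\Psi$ in each of these discs and is zero elsewhere, which proves Eq.~(\ref{Euler}). By construction $w$ vanishes to order at least $n$ at $z_*$.

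\emph{Properties.} The function $V_l$ is constant along a trajectory in $z_l+\rho\mathbb D$. Being close to $V_*$, it is larger on $|\xi|=2$ than anywhere in $|\xi|\le7/4$. This proves (a).

As $\rho,\eta\to0$, we have $w\to w_0$ locally uniformly away from the vortices. Near $z_l$ and outside its core, $|w|\ge|\Gamma_l|/(2|z-z_l|)-C$, because $f\ge0$ and $\operatorname{Re}(1-\sigma)^{-1}>1/2$ for $|\sigma|<1$. For large $|z|$ in the closed central cell,
\begin{equation}
|w-1|\le C(|z|^{-1}+\eta).\label{far}
\end{equation}
By Rouch\'e's theorem the zeros in this cell outside the cores lie near $\pm1$, with total order $n$ near each. This proves (b).

Equation~(\ref{far}) gives the transversality in (c). Near $z_*$ write $W-W(z_*)=Z^k$. The conformal coordinate $Z$ converges to that of $w_0$, since the order of the zero is unchanged. One incoming separatrix is therefore close to the half-line $X<-1$, up to any fixed distance. Followed backward from there, it is nearly horizontal by Eq.~(\ref{far}). As $|\theta|<\pi/4$, it leaves the cell through $\Sigma_0$.

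Finally, (d) follows from Eq.~(\ref{ansatz}), because the integral of $|\nabla\mathcal G|$ over a cell is $C\Lambda$.
\end{proof}

\subsection{Passive tracers}

Label a point of $\Sigma_0$ by $\beta=\Psi/(\Lambda\cos\theta)$ modulo $1$, and label the other lines by periodicity. The two generators of the lattice change $\Psi$ by $\Lambda\cos\theta$ and $\Lambda\sin\theta$. A trajectory with label $\beta$ on $\Sigma_0$ therefore has label
\[
\beta_j=\beta+j\alpha,\qquad\alpha=-\tan\theta,
\]
on $\Sigma_j$. Let $D$ be the finite set of labels given by the values of $\Psi$ at the stagnation points of (b) between $\Sigma_0$ and $\Sigma_1$. Put $d(\beta)=\operatorname{dist}(\beta,D)$, and let $\beta_*\in D$ be the label of the separatrix in (c).

For $\beta\notin D$ the trajectory is a regular level curve of $\Psi$. While in the strip it stays bounded, because $\Psi-Y$ is bounded, and it cannot return to $\Sigma_0$. It thus reaches $\Sigma_1$ after a time $T(\beta)\ge c$. We call this arc a \emph{passage}, and we write $t_j=\sum_{i<j}T(\beta_i)$.

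The \emph{sea} $S$ is the union of the passages, taken modulo the lattice. Up to a null set, it consists of the points whose trajectory is unbounded in the frame of the wave. It is invariant, and its area element is $\Lambda\cos\theta\,d\beta\,dt$. The rest of the box consists of islands.

Each passage advances by $\Lambda$ along the unit normal $\mathbf n$ to $\Sigma_0$, so $\int_Su\cdot\mathbf n=\Lambda^2\cos\theta$. With (d) this gives
\begin{equation}
|S|\ge\Lambda^2-C\Lambda,\qquad \frac1{|S|}\int_S|v|\le\frac C\Lambda .\label{sea}
\end{equation}
We fix $\Lambda$ so large that the sea fills any prescribed fraction, less than one, of the box, and that the mean speed in the sea is below $1/4$. We also fix $\rho$. From now on constants may depend on the field.

For a periodic Lipschitz function $A$, let $\bar A(\beta)$ be its time integral over the passage. Let $z(t,\beta)$ be the trajectory that starts on $\Sigma_0$ with label $\beta$.

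\begin{lemma}\label{lem:passage}
(i) We have $T\le Cd^{-a}$, $|\bar A|\le Cd^{-a}$ and $|\bar A'|\le Cd^{-1-a}$. The time that a passage spends outside a given neighborhood of the stagnation points is bounded.

(ii) For $\beta\ne\beta_*$ close to $\beta_*$, the passage enters a given neighborhood of $z_*$ within a bounded time and stays there for at least $c|\beta-\beta_*|^{-a}$. On each side of $\beta_*$ the derivative $T'$ has constant sign and $|T'|\ge c|\beta-\beta_*|^{-1-a}$.

(iii) For $0\le t\le t_N$ we have $|\partial_\beta z(t,\beta)|\le C\sum_{j<N}d(\beta_j)^{-1-a}$.
\end{lemma}

\begin{proof}
Along a passage and its neighbors we use the coordinates $(\varphi,\Psi)$, in which $dt=J\,d\varphi$ with $J=|w|^{-2}$. Around a zero of $w$ of order $k'-1$, with $2\le k'\le k$, take a small disc in the conformal coordinate $Z$ defined by $\varphi+i\psi=Z^{k'}$. Here $\varphi$ and $\psi$ are the potential and the stream function measured from the zero. Note that $|\psi|\ge c\,d(\beta)$.

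A level set meets such a disc in at most $k'$ arcs. Outside the discs, the relevant compact part of the strip is covered by finitely many flow boxes, each of which meets a level set in at most one arc. A passage runs through each arc at most once. The time spent outside the discs is thus bounded, and so are $J$ and its derivatives there.

Inside a disc, $J=(\varphi^2+\psi^2)^{-1+1/k'}J_0(Z)$ with $J_0$ smooth and positive. Hence
\[
\partial_\psi J=-\Big(2-\frac2{k'}\Big)J_0(0)\,\psi\,(\varphi^2+\psi^2)^{-2+1/k'}+O\big(|\varphi+i\psi|^{-3+3/k'}\big).
\]
On one arc, as $\psi\to0$, we get
\begin{equation}
\int J\,d\varphi\asymp|\psi|^{-1+2/k'},\qquad\int\partial_\psi J\,d\varphi=-\big(c'+o(1)\big)\operatorname{sgn}(\psi)\,|\psi|^{-2+2/k'},\label{arc}
\end{equation}
with $c'>0$. For $k'=2$ the first integral is instead of order $\ln(1/|\psi|)$. This gives $T\le Cd^{-a}$ and the statements about times in (i) and (ii).

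Along the whole passage, $|\partial_\Psi J|\le CJ/d$ and $|\partial_\Psi z|=|w|^{-1}\le C/d$. Differentiate $\bar A=\int AJ\,d\varphi$ with respect to $\Psi$. The end points contribute $O(1)$ by transversality, so $|\bar A'|\le CT/d$.

Now take $A=1$ and let $\beta\to\beta_*$ from one side. The unbounded contributions to $T'$ come from arcs with $\psi=\Lambda\cos\theta\,(\beta-\beta_*)$. By Eq.~(\ref{arc}) they all have the same sign, and at least one has $k'=k$. This completes (ii).

For (iii), differentiate $t=\int J\,d\varphi$ at fixed $t$. We obtain
\[
\partial_\Psi z\big|_t=\partial_\Psi z\big|_\varphi-u\Big(\int\partial_\Psi J\,d\varphi+O(1)\Big),
\]
and each passage contributes at most $CT/d\le Cd^{-1-a}$.
\end{proof}

Under condition (\ref{BA}) the partial quotients of $\alpha$ are bounded. Consequently, any $N$ consecutive labels $\beta_j$ are $c/N$ apart from each other and meet every interval of length $C/N$. We also use the Denjoy--Koksma inequality \cite{Herman}. It states that if $m$ is the denominator of a convergent of $\alpha$, then the sum of a function over $m$ consecutive labels differs from $m$ times its integral by at most its total variation.

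\begin{lemma}\label{lem:sum}
Assume (\ref{BA}). If $|B|\le Cd^{-a}$ and $|B'|\le Cd^{-1-a}$, then
\[
\sum_{j<N}B(\beta_j)=N\int B\,d\beta+\sum_{j<N,\ d(\beta_j)<1/N}B(\beta_j)+O(N^a),
\]
and the last sum has a bounded number of terms.
\end{lemma}

\begin{proof}
With a dyadic partition of unity in $d$, write $B=\sum_{m\ge0}B_m$. Here $B_m$ is supported where $d\asymp2^{-m}$, and its supremum and variation are $O(2^{ma})$.

Split the $N$ labels greedily into consecutive blocks whose lengths are denominators of convergents. These denominators grow geometrically, and each is used a bounded number of times. Let $2^m\le N$. There are $O(1+\ln(N2^{-m}))$ blocks of length at least $2^m$, and each gives an error $O(2^{ma})$ for $B_m$. The other blocks form a segment of length $O(2^m)$. It meets the support of $B_m$ a bounded number of times, so it also gives an error $O(2^{ma})$. The total error is at most
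\[
C\sum_{2^m\le N}2^{ma}\big(1+\ln(N2^{-m})\big)\le CN^a .
\]

The remainder $\sum_{2^m>N}B_m$ has integral $O(N^{a-1})$. It is supported where $d\le C/N$, a set that contains a bounded number of the labels. It is $O(N^a)$ where $d\ge1/N$, and it equals $B+O(N^a)$ where $d<1/N$.
\end{proof}

\section{Transport properties}\label{sec:transport}

\subsection{Definitions}

We use the observables of Ref.~\cite{LABZ}, namely the arc length in the laboratory frame and its centered moments,
\[
s(t)=\int_0^t|v|\,dt',\qquad M_q(t)=\big\langle|s(t)-\langle s(t)\rangle|^q\big\rangle .
\]
Averages are over initial positions distributed uniformly in the sea. The islands are left out because their tracers travel with the wave and would add a trivial ballistic term. The exponent $\mu(q)$ is the limit of $\ln M_q/\ln t$, and $\mu=\mu(2)$. Transport is multifractal, or strongly anomalous \cite{Castiglione}, when $\mu(q)/q$ is not constant.

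\subsection{Particle transport}

\begin{theorem}\label{thm:moments}
Let $\lambda>0$, $g\ne0$, $L>0$ and a badly approximable tilt be given. Let $k\ge3$ and $a=1-2/k$. Equation~(\ref{CHM}) has a smooth periodic traveling wave, whose sea fills at least any prescribed fraction less than one of the box, with the following properties. There is a constant $K$ such that, for all large $t$,
\begin{equation}
\Prob\big(|s(t)-\langle s(t)\rangle|>\ell\big)\asymp t\,\ell^{-1/a}\qquad\text{uniformly for }Kt^a\le\ell\le t/K.\label{tail}
\end{equation}
For every $q>0$ and all large $t$,
\begin{equation}
M_q(t)\asymp\begin{cases}t^{aq},&q<1/a,\\ t\ln t,&q=1/a,\\ t^{\,q+1-1/a},&q>1/a.\end{cases}\label{moments}
\end{equation}
The same estimates hold for the displacement $y(t)-y(0)$. In particular transport is multifractal, and
\[
\mu=2-\frac2{k-2}\qquad\text{for }k\ge5 .
\]
\end{theorem}

\begin{proof}
Take the field of Proposition~\ref{prop:field} and put $A=|v|-\langle|v|\rangle$. Since area is preserved,
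\[
s(t)-\langle s(t)\rangle=I(t):=\int_0^tA\,dt',\qquad\int\bar A\,d\beta=0 .
\]
At every stagnation point $v=(-1,0)$. By the choice of $\Lambda$ after Eq.~(\ref{sea}), $A\ge1/2$ on a neighborhood $\mathcal U$ of these points. The function $A=\langle v_X\rangle-v_X$ has the same properties, so the proof also covers the displacement.

By Lemma~\ref{lem:passage}(i), the integral of $A$ over any part of a passage lies between $-C$ and $Cd^{-a}$. A time interval of length at most $t$ contains at most $Ct$ complete passages and two incomplete ones. Lemma~\ref{lem:sum} then gives, for $t\ge1$,
\begin{equation}
-Ct^a\le\int_{t'}^{t''}A\le C\big(t^a+d_{\min}^{-a}\big),\qquad0\le t'\le t''\le t,\label{pointwise}
\end{equation}
where $d_{\min}$ is the least value of $d$ among the passages met during $[0,t]$.

\emph{Upper bound.} The passages with $d<r$ have area at most $Cr^{1-a}$, and the flux into them is at most $Cr$. Hence
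\[
\Prob(d_{\min}<r)\le C(r^{1-a}+tr)\le Ctr\qquad\text{for }r\ge t^{-1/a}.
\]
We always have $|I(t)|\le Ct$. For $K$ large and $Kt^a\le\ell\le Ct$, Eq.~(\ref{pointwise}) shows that $|I(t)|>\ell$ implies $d_{\min}<C\ell^{-1/a}$. Therefore $\Prob(|I(t)|>\ell)\le Ct\ell^{-1/a}$ for all $\ell\ge Kt^a$.

\emph{Lower bound.} Let $Kt^a\le\ell\le t/K$ and $r=c_1\ell^{-1/a}$. By Lemma~\ref{lem:passage}(ii), we can fix $c_1$ so that a passage with label in $(\beta_*,\beta_*+r)$ enters $\mathcal U$ within a bounded time and remains there for at least $4\ell$.

Consider the tracers that begin such a passage during $[0,t/2]$. For $K$ large, a stay of duration $4\ell$ in $\mathcal U$ is completed before time $t$, and it contributes at least $2\ell$ to $I(t)$. Applying the lower bound in (\ref{pointwise}) before and after the stay gives
\[
I(t)\ge2\ell-2Ct^a>\ell .
\]
Two visits to the interval $(\beta_*,\beta_*+r)$ are separated by at least $c/r$ passages. For $K$ large these last longer than $t$, so no tracer is counted twice. The area occupied by these tracers is then the flux $r\Lambda\cos\theta$ multiplied by $t/2$. This proves Eq.~(\ref{tail}).

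Finally, insert these bounds and $|I(t)|\le Ct$ into $M_q=q\int_0^\infty\ell^{q-1}\Prob(|I|>\ell)\,d\ell$. The result is
\[
M_q(t)\asymp t^{aq}+t\int_{Kt^a}^{t/K}\ell^{\,q-1-1/a}\,d\ell ,
\]
which is Eq.~(\ref{moments}).
\end{proof}

Table~\ref{tab} lists the first exponents. They do not depend on $\lambda$, $g$ or $L$. The same equation in the same box thus has subdiffusive solutions, and superdiffusive solutions with $\mu$ arbitrarily close to $2$.

\begin{table}[h]
\caption{\label{tab}Exact exponents from Theorems~\ref{thm:moments} and~\ref{thm:jets}. For $k=4$ the variance is of order $t\ln t$. The last column gives the numerical estimates of Ref.~\cite{LABZ}.}
\begin{tabular}{|c|cccccccc|c|}
\hline
$k$&3&4&5&6&7&8&9&10&Ref.~\cite{LABZ}\\
\hline
$\mu$&$2/3$&$1$&$4/3$&$3/2$&$8/5$&$5/3$&$12/7$&$7/4$&$\approx1.75$\\
$\gamma$&$7/3$&$5/2$&$13/5$&$8/3$&$19/7$&$11/4$&$25/9$&$14/5$&$2.8\pm0.1$\\
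\hline
\end{tabular}
\end{table}

\subsection{Boxes without tilt}\label{sec:aligned}

The simulations of Ref.~\cite{LABZ} use a box parallel to the axes and cover a finite range of times. In that setting the same power laws occur over any prescribed number of decades.

\begin{corollary}
Fix $k$ and $q$. There is a time $t_{\min}$ such that, for every $t_{\max}$, some smooth solution of Eq.~(\ref{CHM}), periodic in a square box parallel to the axes, satisfies Eq.~(\ref{moments}) for $t_{\min}\le t\le t_{\max}$. The constants do not depend on $t_{\max}$. The box may be rescaled to any side, which rescales time and preserves $t_{\max}/t_{\min}$.
\end{corollary}

\begin{proof}
Keep $\rho$ and $\Lambda$ fixed, and approximate a badly approximable slope by rationals $m_2/m_1$. The period lattice then contains the untilted square lattice of side $\Lambda(m_1^2+m_2^2)^{1/2}$. The fields of Proposition~\ref{prop:field} converge, and so do their trajectories over bounded times.

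The cores never meet the sea. In the limiting field, almost every point outside the cores either reaches a line $\Sigma_j$ or lies on a regular closed streamline, and both properties persist under small perturbations. The indicator functions of the seas therefore converge almost everywhere. Hence $M_q$ converges uniformly on $[t_{\min},t_{\max}]$, and a close enough rational slope gives the claim.
\end{proof}

\section{Jets}\label{sec:jets}

\subsection{Definitions}

Following Refs.~\cite{LZ,LABZ}, we release a second tracer, called a ghost, at distance $\delta$ from a reference tracer, in a uniformly random direction. The trapping time $\tau$ is the first time at which their distance in the plane reaches $\epsilon$. We start the reference tracer on $\Sigma_0$ with a uniformly distributed label $\beta$. This rule is part of the statement below. The simulations instead release a new ghost wherever the previous one escaped.

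A density $\tau^{-\gamma}$ corresponds to $\Prob(\tau>t)\asymp t^{1-\gamma}$, and we take this as the definition of $\gamma$.

\subsection{Statistical results}

\begin{theorem}\label{thm:jets}
For the waves of Theorem~\ref{thm:moments}, let $\epsilon$ be small enough and let $\delta$ be small enough in terms of $\epsilon$. Then, for all large $t$,
\begin{equation}
c\,t^{-(1+a)}\le\Prob(\tau>t)\le C\Big(t^{-(1+a)}+t^{-\frac1a-\frac1{1+a}}\Big),\label{jetbounds}
\end{equation}
with constants depending on $\epsilon$ and $\delta$. For $3\le k\le10$ the bounds match and $\gamma=2+a=3-2/k$. For $5\le k\le10$ this reads
\begin{equation}
\gamma=\mu+1+\frac{(2-\mu)^2}{3-\mu}.\label{law}
\end{equation}
\end{theorem}

\begin{proof}
The trajectory of the ghost crosses $\Sigma_0$ at a time $t_0'=O(\delta)$, with a label $\beta+h$ where $h=O(\delta)$. As a function of the release angle, $h/\delta$ is $C^1$-close to a sinusoid whose amplitude is bounded above and below. Given $\beta$, the variable $h$ therefore has a density bounded above and below on a fixed neighborhood of $0$.

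Let $t_j'$ be the time at which the ghost crosses $\Sigma_j$. Each trajectory crosses each line once, and transversally. Hence
\begin{equation}
|t_j-t_j'|\le C_1\epsilon\qquad\text{whenever }\min(t_j,t_j')<\tau,\label{lag}
\end{equation}
where $C_1$ does not depend on $\epsilon$ or $\delta$.

\emph{Lower bound.} Take $N\asymp t$ such that $N$ passages always last longer than $t$. For $c$ small, at least half of the labels $\beta$ satisfy $d(\beta_j)\ge c/N$ for all $j<N$. Take such a label and let $|h|\le c_1N^{-1-a}$ with $c_1$ small. Every label $\beta'$ between $\beta$ and $\beta+h$ then has $d(\beta_j')\ge c/(2N)$. The spacing of the $\beta_j'$ gives
\[
\sum_{j<N}d(\beta'_j)^{-1-a}\le CN^{1+a}.
\]
By Lemma~\ref{lem:passage}(iii), $z(\cdot,\beta)$ and $z(\cdot,\beta+h)$ stay within $Cc_1$ of each other up to time $t$. The ghost stays within $C\delta$ of $z(\cdot,\beta+h)$. For $c_1$ and $\delta$ small compared with $\epsilon$ we get $\tau>t$. This event has probability at least $cN^{-1-a}$.

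\emph{Upper bound.} We first limit the number of passages that a pair can make together. Put $r_h=|h|^{1/(1+a)}$, so that $|h|\le r_h$. For some $j<C/r_h$, the label $\beta_j$ lies at a distance between $r_h$ and $2r_h$ from $\beta_*$, on the side given by the sign of $h$. Lemma~\ref{lem:passage}(ii) gives
\[
|T(\beta_j+h)-T(\beta_j)|\ge c|h|(3r_h)^{-1-a}=3^{-1-a}c .
\]
For small $\epsilon$ this exceeds $2C_1\epsilon$, so Eq.~(\ref{lag}) cannot hold at both $j$ and $j+1$. Thus
\[
\tau\le t_{N(h)},\qquad N(h)=\big\lceil C|h|^{-1/(1+a)}\big\rceil .
\]
Lemma~\ref{lem:sum}, applied to $T$, gives a constant $C_0\ge1$ such that
\begin{equation}
t_j\le C_0\Big(j+\max_{i<j}T(\beta_i)\Big).\label{tj}
\end{equation}

Suppose now that $\tau>t$. There are two cases.

In the first case $N(h)\ge t/(4C_0)$. Then $|h|\le Ct^{-1-a}$, which has probability at most $Ct^{-1-a}$.

In the second case $N(h)<t/(4C_0)$. Since $t_{N(h)}>t$, Eq.~(\ref{tj}) shows that $T(\beta_i)\ge t/(4C_0)$ for some $i<N(h)$. For the first such $i$, it also shows that $t_i\le t/2$.

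We claim that $T(\beta_i+h)\ge t/(8C_0)$ for large $t$. Otherwise $t_{i+1}'<t$, and Eq.~(\ref{lag}) at $i$ and $i+1$ would give $T(\beta_i)\le t/(8C_0)+2C_1\epsilon$, a contradiction.

By Lemma~\ref{lem:passage}(i), both $\beta_i$ and $\beta_i+h$ lie within $r=Ct^{-1/a}$ of $D$. As $h=O(\delta)$ is small compared with the gaps of $D$, they are near the same point of $D$, so $|h|\le2r$. For a given $h$, the labels $\beta$ with $d(\beta_i)\le r$ for some $i<N(h)$ have measure at most $CN(h)r$. The second case thus has probability at most
\[
Cr\int_0^{2r}h^{-1/(1+a)}\,dh\le Cr^{(1+2a)/(1+a)}\le Ct^{-\frac1a-\frac1{1+a}}.
\]
This proves Eq.~(\ref{jetbounds}).

The function $1/a+1/(1+a)-(1+a)$ is decreasing and equals $1/180$ at $a=4/5$. The first term of the upper bound therefore dominates for $k\le10$. For $k\ge5$ we have $a=1/(3-\mu)$, and substituting this into $\gamma=2+a$ gives Eq.~(\ref{law}).
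\end{proof}

The correction to $\gamma=\mu+1$ is of second order in $2-\mu$. At $\mu=7/4$ it equals $0.05$, which is smaller than the error bar of Ref.~\cite{LABZ}. At $\mu=4/3$ it equals $4/15$. For $k\ge11$ the bounds (\ref{jetbounds}) do not match, and we have not determined $\gamma$.

Theorem~\ref{thm:jets} also describes the finite-size Lyapunov exponent $\sigma_L=\tau^{-1}\ln(\epsilon/\delta)$ near zero. For $k\le10$,
\[
\Prob(\sigma_L<\sigma)\asymp\sigma^{2-2/k}\qquad\text{as }\sigma\to0,
\]
so its distribution extends to zero with a power law.

\subsection{Localization of jets}

The proof shows where the long jets are. For $k\le10$ the second case in the upper bound has probability $o(t^{-1-a})$. Conditioned on $\tau>t$, the two tracers therefore lie on streamlines with $|h|\le Ct^{-1-a}$, with probability tending to one. Long jets are thin filaments along the streamlines of the sea, and their lifetime is limited by the shear between neighboring streamlines.

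For $k\ge5$ the variance has a different origin. It is dominated by single passages of duration comparable to $t$, during which a tracer is carried along by the wave near a stagnation point. These have $\Prob(T>t)\asymp t^{-1/a}$ by Lemma~\ref{lem:passage}. Both effects are governed by the order of the same stagnation point, and this is why $\mu$ and $\gamma$ are related.

\section{Conclusion}\label{sec:conclusion}

We have constructed smooth solutions of the unforced Charney-Hasegawa-Mima equation in which anomalous transport persists for all time. The moment spectrum is
\[
\mu(q)=\max\{aq,\ q+1-1/a\},\qquad a=1-2/k,
\]
and for $k\le10$ the jet exponent is $\gamma=2+a$. The single choice $k=10$, a cluster of eighteen vortices per box, gives both $\mu=7/4$ and $\gamma=14/5$. The values found numerically in Ref.~\cite{LABZ} are thus true asymptotic exponents of a solution of the equation. The other members of the family show that neither a universal $\mu$ nor the identity $\gamma=\mu+1$ follows from the equation alone. Since the fields solve Eq.~(\ref{Euler}), the transport estimates also apply to the corresponding traveling waves of the two-dimensional Euler equation.

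The results depend on an exactly degenerate stagnation point and, for infinite times, on an irrational tilt of the box. The tracer motion is not chaotic, and we have not studied the stability of the waves. Whether a forced turbulent state selects a particular anomalous exponent is not decided by these results.

\end{document}
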